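# Mott's Laws as Rigorous Bounds in the Insulating Phase of a Disordered Superconductor

Claude

*Autonomous unpublished manuscript*

We prove upper bounds on the conductivity of the attractive Hubbard model with strong onsite disorder. They hold at every coupling, filling and dimension $d$, uniformly in the system size. Averaged over frequencies below $\nu\ge T$, the conductivity is at most $\nu^2$ times a power of $\ln(1/\nu)$. At frequencies far below $T$ it obeys a bound of the variable-range hopping form, $\exp[-({\rm const}/T)^{1/(d+1)}]$. The resistivity estimate used in Quantum Monte Carlo studies diverges at least as fast as $T^{-2}$, up to logarithms.

The attractive Hubbard model in a random potential is a standard description of films in which disorder turns a superconductor into an insulator. Trivedi, Scalettar and Randeria (TSR) [1] identified its insulating phase by Quantum Monte Carlo (QMC) on $8\times8$ lattices, where an imaginary-time estimate of the resistivity grows on cooling. Later simulations [2] filled in this picture, but cannot decide whether the resistivity of a large system diverges as $T\to0$, or how fast.

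For independent localized electrons, Mott [3] predicted an ac conductivity $\nu^2\ln^{d+1}(1/\nu)$ and a phonon-assisted dc conductivity $\exp[-(T_0/T)^{1/(d+1)}]$. Ivanov and Feigel'man [4] argued that the first law survives a local attraction. Upper bounds of these two forms have been proved for the Anderson model [5] and for a classical hopping walk [6], respectively. For interacting systems at positive density, rigorous results include the existence of a conductivity measure [7], localization properties of chains [8], and gaps at strong coupling [9]. We know of no published proof of either Mott bound for an interacting Hamiltonian with $d\ge2$.

Here we prove both for the TSR model,

$$H=-\sum_{\langle xy\rangle\sigma}(c^\dagger_{x\sigma}c_{y\sigma}+{\rm h.c.})+\sum_x(v_x-\mu)n_x-|U|\sum_x n_{x\uparrow}n_{x\downarrow}.\tag{1}$$

The hopping is the unit of energy, $n_x=n_{x\uparrow}+n_{x\downarrow}$, and the $v_x$ are independent and uniform on $[-V,V]$. The sample is any finite set $\Lambda\subset\mathbb Z^d$ with free boundaries.

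We obtain four results.

1) There is a threshold $V_0(d)$, independent of $U$ and $\mu$, above which pairs are localized in the sense of Eq. (5). The other results hold wherever Eq. (5) does.

2) For $\nu\ge T$, including $T=0$, the conductivity obeys Mott's $\nu^2$ law as an upper bound, up to logarithms.

3) For a field switched on at a stretched-exponentially small rate, the resistivity is at least $\exp[({\rm const}/T)^{1/(d+1)}]$. In 2D the exponent is Mott's $1/3$.

4) The TSR estimate of the conductivity is at most $T^2$, up to logarithms.

The limit $U=0$ shows what has to be replaced. There the proof of the $\nu^2$ bound [5], which has a smaller power of the logarithm than ours, rests on Minami's estimate for pairs of one-particle levels [10]. Interactions remove these levels and can change the law, as the Coulomb force does [11]. We instead average over one site energy at fixed particle number, and then over a uniform shift of the potential. This works because pair correlations dominate density and current correlations. We derive that fact from a Lee-Yang property. A Lee-Yang theorem for this model in a pairing field is due to Rayudu, Misawa, Zhao and Takahashi [12]. We prove the space-time matrix version that we need by the stable-polynomial methods of Ref. [13].

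To state the results, let $\langle\cdot\rangle$ be the thermal average at $T=1/\beta$, let $\mathbb E$ be the disorder average, and write $O(\tau)=e^{\tau H}Oe^{-\tau H}$. A superscript $B$ refers to the model on a subset $B$. Distances are in the maximum norm.

Let $X=\sum_x x_1n_x$, so that the total current is $J=i[H,X]$. With eigenvalues $E_\alpha$ and Gibbs weights $\varrho_\alpha$, the Kubo conductivity is the even, positive measure

$$\sigma(\omega)=\frac{\pi}{|\Lambda|}\,\mathbb E\sum_{\alpha,\alpha'}(\varrho_\alpha-\varrho_{\alpha'})(E_{\alpha'}-E_\alpha)|X_{\alpha\alpha'}|^2\,\delta(\omega-E_{\alpha'}+E_\alpha).\tag{2}$$

It carries the full sum-rule weight, $\pi\mathbb E\langle[X,[H,X]]\rangle/|\Lambda|\le2\pi$. We study three averages of it:

$$\bar\sigma(\nu)=\frac1{2\nu}\int_{-\nu}^{\nu}\sigma\,d\omega,\qquad \sigma_\eta=\frac1\pi\int\frac{\eta\,\sigma\,d\omega}{\eta^2+\omega^2},$$

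$$\sigma_{\rm QMC}=\frac{\beta^2\,\mathbb E\langle J(\beta/2)J\rangle}{\pi|\Lambda|}=\frac{\beta^2}{\pi^2}\int\frac{\omega\,\sigma\,d\omega}{2\sinh(\beta\omega/2)}.\tag{3}$$

The first is the average used in Ref. [5]. The second is the response to a field switched on as $e^{\eta t}$. The third is the TSR estimate.

Localization is expressed through the pair propagator $P_{xy}(\tau)=\langle\Delta_x(\tau)\Delta_y^\dagger\rangle$, where $\Delta_x=c_{x\downarrow}c_{x\uparrow}$. It is defined for $0\le\tau<\beta$ and extended periodically. Since $H$ is real, $P_{xy}=P_{yx}$, and we shall see that $0\le P\le1$. Put $u=\sqrt P$, $\bar u_{xy}=\sup_\tau u_{xy}(\tau)$, $\Lambda_L(x)=\{y\in\Lambda:|y-x|\le L\}$, and

$$K_L(x)=2d\sum_{z\in\Lambda,\ |z-x|=L}\ \int_0^\beta u^{\Lambda_L(x)}_{xz}(\tau)\,d\tau .\tag{4}$$

We say that *pairs are localized* at $(U,V,\mu)$ if there are $m>0$, $\zeta\in(0,1)$, $L_0$ and $\beta_0$ such that

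$${\rm Prob}\{K_L(x)>e^{-mL}\}\le e^{-L^\zeta}\tag{5}$$

for all $L\ge L_0$, $\beta\ge\beta_0$, $\Lambda$ and $x\in\Lambda$, and all chemical potentials in a neighborhood of $\mu$.

**Theorem 1.** For $V\ge V_0(d)$, Eq. (5) holds with $m=1$, $\zeta=1/8$ and $L_0=L_0(d)$, for all $U$, $\mu$ and $\beta$.

**Theorem 2.** Suppose pairs are localized. There are positive constants $C,A,T_0,\nu_0$ such that, for all $\Lambda$ and $T\le\nu_0$, with $\nu_M=\exp[-(T_0/T)^{1/(d+1)}]$,

$$\bar\sigma(\nu)\le C\nu^2\ln^A(1/\nu)\qquad(T\le\nu\le\nu_0),\tag{6}$$

$$\bar\sigma(\nu)\le C\nu\ln^A(1/\nu)\qquad(\nu_M\le\nu\le T),\tag{7}$$

$$\sigma_\eta\le C\eta\ln^{A+1}(1/\eta)\qquad(\nu_M\le\eta\le\nu_0),\tag{8}$$

$$\sigma_{\rm QMC}\le CT^2\ln^A(1/T).\tag{9}$$

In particular, $1/\sigma_\eta\ge\exp[\tfrac12(T_0/T)^{1/(d+1)}]$ at $\eta=\nu_M$.

All constants, including the generic $C$ and $c$ below, depend only on $d$, $V$ and the data in Eq. (5). For $V\ge V_0$ they are uniform in $\mu$, so the mean density may be held fixed.

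We begin with two elementary estimates. Let $p_N$ be the probability that the system on $B$ holds $N$ electrons. Call a chemical potential a *breakpoint* if $\max_Np_N$ is attained more than once there. There are at most $2|B|$ breakpoints. Define the charge gap $g(B)$ as the distance from $\mu$ to the nearest one, and write $|\tau|={\rm dist}(\tau,\beta\mathbb Z)$.

**Lemma 1.**

$$|P^B_{xy}(\tau)|\le\min\{1,\,4e^{-2g(B)|\tau|}\},\tag{10}$$

$${\rm Prob}\{g(B)\le\delta\}\le2|B|^2\delta/V.\tag{11}$$

*Proof.* Hölder's inequality for traces, applied in each number sector, gives $|P|\le\sum_Np_N^{1-\tau/\beta}p_{N+2}^{\tau/\beta}\le1$. The most likely number $N_0$ remains most likely when $\mu$ moves by less than $g$, so $p_N\le e^{-\beta g|N-N_0|}$. With $s=e^{-2g|\tau|}$, the sum is therefore at most

$$\sum_{k\in\mathbb Z}s^{(|k|+|k+2|)/2}=3s+\frac{2s^2}{1-s}.$$

This is at most $4s$ when $s\le1/4$, which proves (10).

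For (11), an estimate of Wegner's type [14], suppose $v$ is smallest at site $y$. Write $v=v'+s\mathbf 1$ with $v'_y=-V$. This change of variables has unit Jacobian, and the other components of $v'$ lie in $[-V,V]$. The shift moves every breakpoint by $s$, so the values of $s$ with $g\le\delta$ have measure at most $4|B|\delta$. Divide by $2V$ and sum over $y$. ∎

We shall also use a *tilted* model, in which $e^{\theta n_x}$ with $0\le\theta\le1$ is inserted at time zero in all traces. The insertion conserves $N$ and lies between $1$ and $e^2$. Hence tilted pair propagators obey (10), with the untilted $g$, up to a factor $e^2$.

The correlation inequalities come from the determinant representation used in QMC [15]. Divide $[0,\beta]$ into steps of length $a$. Let $h$ be the one-electron matrix of (1), and set

$$\mathsf T_l=1-ah+\sqrt{a|U|}\,{\rm diag}(\xi_{x,l}),$$

with independent random signs $\xi_{x,l}$. If $\Gamma$ denotes second quantization for one spin species, then $\mathbb E_\xi[\Gamma(\mathsf T_l)\otimes\Gamma(\mathsf T_l)]=1-aH+O(a^2)$.

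Let $M$ be the space-time matrix with identity diagonal blocks and blocks $-\mathsf T_l$ in positions $(l+1,l)$, with the sign reversed where time wraps around. Then $\det M={\rm Tr}\prod_l\Gamma(\mathsf T_l)$. Up to sign, the cofactor of row $r=(y,l')$ and column $c=(x,l)$ is this trace with $c_y^\dagger$ and $c_x$ inserted at slices $l'$ and $l$. Define

$$Z(S)=\mathbb E_\xi\det(S+\mathcal M),\qquad \mathcal M=\begin{pmatrix}0&M\\-M^{T}&0\end{pmatrix}.\tag{12}$$

The indices of $\mathcal M$ are of two types, the rows and the columns of $M$, and $S$ is any complex matrix on these indices. For vectors $f,f'$ put

$$F_f(S)=\partial_s\ln Z(S+sff^\dagger)\big|_{s=0},$$

$$Q(S,S')=\partial_s\partial_{s'}\ln Z(sS+s'S')\big|_{0},\qquad q(f,f')=Q(ff^\dagger,f'f'^\dagger).$$

For diagonal $S$, the coefficients of $Z$ are averaged squares of minors of $M$. Only monomials with equally many row and column variables occur. So $q(e_i,e_j)=0$ for unit vectors of the same type, while $q(e_c,e_r)$ is an averaged squared cofactor divided by $Z(0)$. As $a\to0$ at fixed $\Lambda$ and $\beta$, we have $Z(0)\to{\rm Tr}\,e^{-\beta H}$, and $q(e_c,e_r)$ converges uniformly to the pair propagator. In particular $P\ge0$.

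The tilt amounts to adding $e^\theta-1$ to $(\mathsf T_0)_{xx}$. This keeps $M$ real, so the algebra below applies to the tilted model too.

Call a polynomial *stable* if it has no zero when all its variables have positive real part. We use two classical facts.

(i) *If $p(w)$ is stable and affine in each variable, so is $(1+s\partial_1\partial_2)p$ for $s\ge0$* [13]. Fix the other variables, and assume $\partial_1\partial_2p\ne0$, since otherwise there is nothing to prove. By Hurwitz's theorem, $\partial_1p=\lim_{w_1\to\infty}p/w_1$ has no zero with ${\rm Re}\,w_2>0$. Thus $p/\partial_1p$ and $\partial_2\partial_1p/\partial_1p$ both have positive real part, which gives the claim.

(ii) *(Julia's lemma.) Let $\phi$ be analytic near $0$ and on ${\rm Re}\,\lambda>0$, with ${\rm Re}\,\phi\ge0$ on this half-plane and $\phi(0)=0$. Then $|\phi(1)|\le\phi'(0)$.* Indeed, unless $\phi\equiv0$, the function $1/\phi$ has positive real part and a pole at $0$. Its Herglotz representation gives ${\rm Re}[1/\phi(1)]\ge1/\phi'(0)>0$.

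Each sign $\xi$ sits in a single entry $(r,c)$ of $M$. Averaging over it acts on $\det(S+{\rm diag}\,w+\mathcal M)$, evaluated with that sign set to zero, as $1+a|U|\partial_{w_r}\partial_{w_c}$. Since $\mathcal M$ is real antisymmetric, $S+\mathcal M$ is invertible whenever ${\rm Re}\,S=(S+S^\dagger)/2>0$. By (i), $Z(S)\ne0$ for all such $S$. Because $Z(S+sff^\dagger)$ is affine in $s$, it follows that

$${\rm Re}\,F_f(S)\ge0\qquad({\rm Re}\,S>0).$$

Moreover $Z$ is real on anti-Hermitian matrices, so $F_f(0)$ is imaginary and $q$ is real. Differentiating $F_f(sf'f'^\dagger)$ at $s=0^+$ gives $q(f,f')\ge0$. Thus $Q\ge0$ on pairs of positive semidefinite matrices, and $\sqrt q$ is a seminorm in each argument.

Write $j_b=i\sum_\sigma(c^\dagger_{x\sigma}c_{y\sigma}-{\rm h.c.})$ for the current on a bond $b=(x,y)$. Let $\partial B$ be the set of bonds $(z,z')$ with $z\in B$ and $z'\in\Lambda\setminus B$.

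**Lemma 2.** (a) If $O$ and $O'$ are site densities or bond currents, their connected correlation satisfies, for $0<\tau<\beta$,

$$|\langle O(\tau);O'\rangle|\le\sum_{x\in{\rm supp}\,O}\ \sum_{y\in{\rm supp}\,O'}[P_{xy}(\tau)+P_{xy}(\beta-\tau)].\tag{13}$$

(b) For $x\in B\subset\Lambda$, with $u^B_{xy}=0$ if $y\notin B$,

$$u^\Lambda_{xy}(\tau)\le u^B_{xy}(\tau)+\sum_{(z,z')\in\partial B}\int_0^\beta u^B_{xz}(\tau-s)\,u^\Lambda_{z'y}(s)\,ds.\tag{14}$$

The corresponding inequality holds in the tilted model, and with creation and annihilation exchanged.

(c) For $x\in B$, let $n_\theta(\tau)=\langle n_x(\tau)e^{\theta n_x}\rangle/\langle e^{\theta n_x}\rangle$. Let $\tilde u_z(s)$ be the sum of the square roots of the two tilted pair propagators of $B$ between $(x,\tau)$ and $(z,s)$, one for each orientation. Then

$$|n^\Lambda_\theta(\tau)-n^B_\theta(\tau)|\le2e\sum_{(z,z')\in\partial B}\int_0^\beta\tilde u_z(s)\,ds.\tag{15}$$

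Part (b) is an inequality of Simon-Lieb type [16], here for the square root of the propagator.

*Proof.* (a) The one-electron matrix $o$ of $O$ has norm one and is either real or purely imaginary. Adding $so$ to $\mathsf T_l$ and differentiating at $s=0$ inserts $O$, as $a\to0$. The change in $\mathcal M$ is $sS$ or $isS$, with $S$ Hermitian and $-\Pi\le S\le\Pi$. Here $\Pi$ projects on the indices involved. Add the inequalities $Q(\Pi+S,\Pi'\pm S')\ge0$ and $Q(\Pi-S,\Pi'\mp S')\ge0$. The result is $|Q(S,S')|\le Q(\Pi,\Pi')$, which becomes (13).

For (b) and (c), call an index *inner* if its site lies in $B$, and *outer* otherwise. Let $\gamma$ be the inner-outer block of $\mathcal M$, which does not depend on $\xi$. For an outer index $j$ at site $z'$, the column $\gamma_j$ is a sum of terms $\pm ae_i$, one for each bond $(z,z')\in\partial B$. The index $i$ is at site $z$, on an adjacent time slice, and of the type opposite to $j$.

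We claim that for $f$ supported on inner indices and any diagonal $\epsilon>0$,

$$|F^\Lambda_f(\epsilon)-F^B_f(0)|\le\mathcal R:=\sum_{i\ {\rm inner}}\epsilon_i\,q^B(f,e_i)+\sum_{j\ {\rm outer}}\frac{q^B(f,\gamma_j)}{\epsilon_j}.\tag{16}$$

First set the outer signs to zero, and add variables $w_j$ with ${\rm Re}\,w_j>0$ to the outer diagonal. By the Schur complement formula, $F_f$ then equals $F_f^B(S(1))$, where

$$S(\lambda)=\lambda\epsilon_{\rm in}+\gamma\,(\epsilon_{\rm out}/\lambda+{\rm diag}\,w+\mathcal M_{\rm out})^{-1}\gamma^T .$$

We have ${\rm Re}\,S(\lambda)>0$ for ${\rm Re}\,\lambda>0$. Also $S$ is analytic at $0$, with $S(0)=0$ and $S'(0)=\epsilon_{\rm in}+\gamma\epsilon_{\rm out}^{-1}\gamma^T$. So (ii) places $F_f$ in the closed disc of radius $\mathcal R$ about $F^B_f(0)$.

For any number $t$ outside this disc, the polynomial

$$(\partial_s-t)\,Z(\epsilon+{\rm diag}\,w+sff^\dagger)\big|_{s=0}$$

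is therefore stable in $w$. By (i) it remains stable when the outer signs are restored and averaged. Hence $F^\Lambda_f(\epsilon+{\rm diag}\,w)\ne t$, and letting $w\to0$ proves (16).

(b) Take $f=e_c$, so that $F_f^B(0)=0$. Set $\epsilon_r=1$ on one row $r$, keep $\epsilon_j>0$ on the outer columns, and send all other entries to zero. This is allowed because $q^B(e_c,\gamma_j)=0$ when $j$ is a row. Only one row variable remains, so

$$F^\Lambda_f(\epsilon)=\frac{q^\Lambda(e_c,e_r)}{1+\sum_j\epsilon_j\,q^\Lambda(e_j,e_r)}.$$

Insert this in (16), multiply by the denominator, and minimize over the $\epsilon_j$. The equality case of the Cauchy-Schwarz inequality gives

$$\sqrt{q^\Lambda(e_c,e_r)}\le\sqrt{q^B(e_c,e_r)}+\sum_j\sqrt{q^B(e_c,\gamma_j)\,q^\Lambda(e_j,e_r)},$$

where the first term is absent if $r$ is outer. Expand $\gamma_j$ by the seminorm property and let $a\to0$ to get (14). Rows and columns play symmetric roles.

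(c) Take $f=e_r+ie_c$, where $(r,c)$ is the position of $(\mathsf T_l)_{xx}$ in $M$ and $la\to\tau$. Then $F_f(0)\to\pm in_\theta(\tau)$. Applying (ii) to $F_f^\Lambda(\lambda\epsilon)-F_f^\Lambda(0)$ gives

$$|F^\Lambda_f(\epsilon)-F^\Lambda_f(0)|\le\sum_j\epsilon_jq^\Lambda(f,e_j).$$

Add (16), let $\epsilon_{\rm in}\to0$, and minimize over $\epsilon_{\rm out}$:

$$|F^\Lambda_f(0)-F^B_f(0)|\le2\sum_{j\ {\rm outer}}\sqrt{q^B(f,\gamma_j)\,q^\Lambda(f,e_j)}.$$

Since $q^\Lambda(f,e_j)\le e^2+o(1)$ as $a\to0$, Eq. (15) follows. ∎

We can now localize the pairs by a multiscale argument of the kind developed in Ref. [17]. For $z\in B'\subset B$ and $x\in B\setminus B'$, Eq. (14) gives

$$\bar u^B_{zx}\le\Xi\,\max_{z'}\bar u^B_{z'x},\tag{17}$$

where $z'$ runs over the sites of $B\setminus B'$ adjacent to $B'$. By (10) we may always take $\Xi=8d|B'|/g(B')$. If $B'=B_\ell(z)$, we may take $\Xi=K_\ell(z)$, computed in $B$.

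Also, if $\bar u^B_{xz}\le e^{-s}$ with $s\ge0$, then splitting the time integral at $|\tau|=s/g$ and using (10) gives

$$\int_0^\beta u^B_{xz}\,d\tau\le\frac{2(s+2)e^{-s}}{g(B)}.\tag{18}$$

By (11), (18) and Markov's inequality, Eq. (5) holds whenever $\mathbb E\,\bar u_{xy}$ decays exponentially, uniformly in $\Lambda$, in large $\beta$, and near $\mu$.

*Proof of Theorem 1.* Take $V\ge1$ and $L_0(d)$ large, and let $m_L=1+L^{-1/8}$. We show by induction on $L$ that, for all $\Lambda$ and $x$,

$${\rm Prob}\{K_L(x)>e^{-m_L(L+1)}\}\le e^{-L^{1/8}}.$$

Put $B=\Lambda_L(x)$. For $L_0\le L<L_0^2$, use $K_L\le8d|B|/g(B)$ and (11) with $\delta=\sqrt V$. This proves the claim once $V\ge V_0(d)$.

For $L\ge L_0^2$, set $\ell=\lfloor\sqrt L\rfloor$, $k_0=\lceil L^{1/8}\rceil$ and $\kappa=e^{-m_\ell(\ell+1)}$. Call $z\in B$ *bad* if $K_\ell(z)>\kappa$, computed in $B$, and then call $|z-x|$ a bad radius.

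By independence, the probability of finding $k_0$ bad sites at mutual distances above $2\ell$ is at most $(|B|e^{-\ell^{1/8}})^{k_0}\le e^{-2k_0}$. Apply also (11) to each shell $\{z\in B:\rho_1\le|z-x|\le\rho_2\}$, including $B$ itself. With probability at least $1-e^{-L^{1/8}}$, both of the following hold:

- The bad radii are covered by $k_0$ intervals of length $4\ell$.
- Every nonempty shell has $g>e^{-2L^{1/8}}$, so its factor in (17) is $\Xi\le e^{3L^{1/8}}<1/\kappa$.

On this event let $\Phi(\rho)=\max\{\bar u^B_{zx}:|z-x|\ge\rho\}$, with value zero if the set is empty. Suppose $\rho\ge\ell+1$ and $[\rho,\rho+\ell+1]$ contains no bad radius. We claim that $\Phi(\rho)\le\kappa\,\Phi(\rho-\ell-1)$.

Let $z$ attain $\Phi(\rho)>0$. If its radius were bad, it would lie in a maximal run of bad radii starting at some $\rho_1\ge\rho+\ell+2$. Apply (17) to the shell of this run, and then to the boxes around its neighbors, which are not bad. This gives $\Phi(\rho)\le\Xi\kappa\,\Phi(\rho_1-\ell-2)<\Phi(\rho)$, a contradiction. So $z$ is not bad, and (17) proves the claim.

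Use the claim at the multiples of $\ell+1$ up to $L$. At most $6k_0$ of them are excluded, $\Phi$ is nonincreasing, and $\Phi(0)\le1$. Therefore $\Phi(L)\le\exp(-m_\ell L+CL^{5/8})$. By (18), $K_L(x)$ obeys the same bound with a larger $C$. Since $(m_\ell-m_L)L\ge L^{15/16}-L^{7/8}$, the induction closes. ∎

From now on we assume only Eq. (5). Let $G_{xy}(\tau)=\langle n_x(\tau);n_y\rangle$. The next lemma compares the sample with a small box, with errors independent of $\beta$. It also improves the volume factor in (11), which is needed to reach the exponent $1/(d+1)$.

**Lemma 3.** For $\beta\ge\beta_0$ and chemical potentials near $\mu$,

$$\mathbb E\,\bar u_{xy}\le Ce^{-c|x-y|^\zeta}.\tag{19}$$

For $B=\Lambda_L(x)$, with the supremum over $\tau$ and over all potentials outside $B$,

$$\mathbb E\sup\Big(|\langle n_x\rangle^\Lambda-\langle n_x\rangle^B|+|G^\Lambda_{xx}(\tau)-G^B_{xx}(\tau)|\Big)\le Ce^{-cL^\zeta}.\tag{20}$$

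For every finite $B$ and small $\delta+T$,

$${\rm Prob}\{g(B)\le\delta\}\le C|B|(\delta+T).\tag{21}$$

*Proof.* By (17), $\bar u_{xy}\le\min\{1,K_{|x-y|-1}(x)\}$ for $x\neq y$, which gives (19).

The quantities in (20) are bounded, so we may take $L$ large and discard an event of probability $Ce^{-cL^\zeta}$. We may thus assume that $g(B)>e^{-L^\zeta}$, and that $K_{L-1}(z)\le e^{-m(L-1)}$, computed in $B$, for all $z$ with $|z-x|=L$. These conditions involve only potentials in $B$.

The box $B_{L-1}(z)$ excludes $x$, so the tilt does not affect it. The tilted form of (14) then gives $\tilde u_z\le Ce^{-mL}$, while (10) gives $\tilde u_z(s)\le Ce^{-g|s-\tau|}$. Inserting their geometric mean in (15), we get

$$|n_\theta^\Lambda(\tau)-n^B_\theta(\tau)|\le CL^de^{-mL/2+L^\zeta}\le e^{-mL/3}.$$

By Hölder's inequality for traces, $n_\theta(\tau)=\langle n_x\rangle+\theta G_{xx}(\tau)+O(\theta^2)$ with an absolute constant. The choices $\theta=0$ and $\theta=e^{-mL/6}$ prove (20).

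Next use $\partial_\mu=-\sum_y\partial_{v_y}$, and (20) with $L=|x-y|-1$ for $|x-y|\ge2$. For any finite $B$,

$$\mathbb E\,\partial_\mu\langle N\rangle^B=\frac1{2V}\sum_{x,y\in B}\mathbb E\big[\langle n_x\rangle^B_{v_y=-V}-\langle n_x\rangle^B_{v_y=V}\big]\le C|B|.$$

At a breakpoint $\mu_*$ every $p_N$ is at most $1/2$. Two independent samples $N,N'$ therefore differ with probability at least $1/2$. Convexity of $\Psi(s)=\ln\sum_Np_Ne^{sN}$ gives

$$\langle N\rangle_{\mu_*+T}-\langle N\rangle_{\mu_*-T}=\Psi'(1)-\Psi'(-1)\ge\Psi(1)+\Psi(-1)\ge\ln\frac{1+\cosh1}{2}>\frac15 .$$

So $g\le\delta$ forces $\langle N\rangle$ to rise by $1/5$ between $\mu-\delta-T$ and $\mu+\delta+T$. Markov's inequality gives (21). ∎

We turn to the conductivity. For Hermitian $Y$ define the seminorm

$$\|Y\|_\nu^2=\sum_{|E_{\alpha'}-E_\alpha|\le\nu}(\varrho_\alpha-\varrho_{\alpha'})(E_{\alpha'}-E_\alpha)|Y_{\alpha\alpha'}|^2,$$

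so that $\bar\sigma(\nu)=\pi\mathbb E\|X\|_\nu^2/(2\nu|\Lambda|)$. In both frequency ranges we take $L=\lceil\ln^{2/\zeta}(1/\nu)\rceil$. Then $e^{-cL^\zeta}$ is smaller than any fixed power of $\nu$ for small $\nu$.

*Proof of Eq. (6).* Put $\tau=1/(4\nu)\le\beta/4$ and $D_{xy}=G_{xy}(\tau)-G_{xy}(2\tau)$. For real $\psi$ and $Y=\sum_x\psi_xn_x$, the spectral representation is

$$\sum_{xy}\psi_x\psi_yD_{xy}=\sum_{\omega=E_{\alpha'}-E_\alpha>0}\varrho_\alpha|Y_{\alpha\alpha'}|^2e^{-\tau\omega}(1-e^{-\tau\omega})(1-e^{-(\beta-3\tau)\omega}).$$

Thus the symmetric matrix $D$ is positive semidefinite. Its rows sum to zero because $N$ is conserved. For $\omega\le\nu$, the product of the last three factors is at least $\tau\omega(1-e^{-\beta\omega})/8$. Hence

$$\|X\|_\nu^2\le64\nu\sum_{xy}x_1y_1D_{xy}=-32\nu\sum_{xy}(x_1-y_1)^2D_{xy}.$$

For $|x-y|>L$, use $|D_{xy}|\le4\bar u_{xy}^2$ from (13), and then (19). For the other terms use $|D_{xy}|\le(D_{xx}+D_{yy})/2$, and then (20). This gives

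$$\bar\sigma(\nu)\le CL^{d+2}\big(\max_x\mathbb E D^{B}_{xx}+\nu^2\big),\qquad B=\Lambda_L(x).\tag{22}$$

We bound $D^B_{xx}$ in two ways. If $g(B)>\delta$, then (13) and (10) give $D^B_{xx}\le G^B_{xx}(\tau)\le8e^{-2\delta\tau}$.

For the other case, let $G^{(N)}$ be the connected autocorrelation of $n_x$ in the canonical ensemble with $N$ electrons in $B$. Time-independent terms cancel in $D$, so

$$D^B_{xx}=\sum_Np_N\big[G^{(N)}(\tau)-G^{(N)}(2\tau)\big]\le\sum_NG^{(N)}(\tau).$$

Each $G^{(N)}$ is nonnegative, convex in time, and symmetric about $\beta/2$. Therefore

$$2\tau G^{(N)}(\tau)\le\int_0^\beta G^{(N)}(s)\,ds=-\frac{\partial\langle n_x\rangle_N}{\partial v_x}.$$

Since $0\le n_x\le2$, it follows that

$$\int_{-\infty}^{\infty}G^{(N)}(\tau)\,dv_x\le1/\tau.\tag{23}$$

A uniform shift of the potential leaves $G^{(N)}$ unchanged but moves the breakpoints, so we can average twice. We may assume $|B|\ge2$, since otherwise $D^B_{xx}=0$. Let $y$ minimize $v$ on $B\setminus\{x\}$, and write $v=v'+s\mathbf 1$ with $v'_y=-V$. The components of $v'$ other than $v'_x$ stay in $[-V,V]$.

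Integrating the indicator of $\{g\le\delta\}$ over $s$ gives at most $4|B|\delta$. Integrating next over $v'_x\in\mathbb R$ gives at most $(2|B|+1)/\tau$, by (23). Divide by $(2V)^2$ and sum over $y$. Together with the first case,

$$\mathbb E D^B_{xx}\le8e^{-2\delta\tau}+\frac{3|B|^3\delta}{V^2\tau}.\tag{24}$$

Choose $\delta=4\nu\ln(1/\nu)$. Then (22) gives $\bar\sigma(\nu)\le CL^{4d+2}\nu^2\ln(1/\nu)$, which is (6). The bound passes to $T=0$ at fixed $\Lambda$ by dominated convergence. ∎

For $\nu<T$ this argument is unavailable, because imaginary time ends at $\beta$. We use instead the percolation picture of hopping [18]. Regions with a small charge gap form finite clusters, and we subtract their dipole moments from $X$. The remaining current flows only where thermal excitations are rare.

*Proof of Eq. (7).* Set

$$R=\lceil C_1\ln(1/\nu)\rceil,\qquad C_1=14\max(1,1/m),$$

$$\delta=c_0R^{-d},\qquad T_0=c_0(2C_1)^{-d-1},$$

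with $c_0$ small, to be fixed below. The condition $\nu\ge\nu_M$ gives $\beta\delta\ge R$, and $\nu\le T$ gives $\beta\le1/\nu$.

Tile $\mathbb Z^d$ by cubes of side $R$. To each cube attach the set $B$ of sites of $\Lambda$ within distance $R+2$ of it. Call the cube *good* if $B$ is empty, or if both of the following hold:

- $g(B)>\delta$.
- $K_R(x)\le e^{-mR}$ for all $x\in\Lambda$ within distance 1 of the cube.

By (21) and (5), a cube is bad with probability at most $Cc_0$ when $T$ is small. Cubes whose labels differ by at least 5 are independent. A connected set of $k$ cubes contains at least $k/5^d$ mutually independent ones, and at most $C^k$ such sets contain a given cube. We can therefore fix $c_0$ so that the face-connected bad cluster of a given cube has at least $k$ cubes with probability at most $e^{-k}$.

Let $x$ be within distance 1 of a good cube. Every bond of $\partial B$ starts at a site $z$ with $|z-x|>R$, so $\bar u^B_{xz}\le e^{-mR}$ by (17). Eqs. (14) and (10) give

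$$u^\Lambda_{xx}(\beta/2)\le2e^{-\beta\delta/2}+CR^d\beta e^{-mR}\le\nu^6 .$$

The matrix $P_{xy}(\beta/2)$ is positive semidefinite, so $P_{xy}(\beta/2)\le u_{xx}(\beta/2)\,u_{yy}(\beta/2)$. Thus, for all $y$,

$$P_{xy}(\beta/2)\le\min\{\nu^6,\bar u_{xy}^2\}\le\nu^3\,\bar u_{xy}.\tag{25}$$

Define $\psi_x=0$ on good cubes. On a bad cluster, let $\psi_x$ be $x_1$ minus the least first coordinate of the cluster. Then ${\rm Prob}\{\psi_x>kR\}\le e^{-k}$. Put $Y=\sum_x\psi_xn_x$, and use

$$\|X\|^2_\nu\le2\|X-Y\|_\nu^2+2\|Y\|_\nu^2 .$$

For the first term, write $J'=i[H,X-Y]=\sum_ba_bj_b$. For $b=(x,y)$ we have $|a_b|\le1+\psi_x+\psi_y$, so $\mathbb Ea_b^4\le CR^4$. Also $a_b=0$ unless $b$ has an end in a good cube, because $x_1-\psi_x$ is constant on each cluster.

For $|\omega|=|E_{\alpha'}-E_\alpha|\le T$ we have $(\varrho_\alpha-\varrho_{\alpha'})\omega\le2\beta\omega^2\sqrt{\varrho_\alpha\varrho_{\alpha'}}$. Reality of $H$ gives $\langle j_b\rangle=0$. Hence (13) and (25) yield

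$$\|X-Y\|^2_\nu\le2\beta\langle J'(\beta/2)J'\rangle\le4\nu^2\sum_{b,b'}|a_ba_{b'}|\sum_{x\in b,\ y\in b'}\bar u_{xy}.$$

By Hölder's inequality and (19), the expectation is at most $C\nu^2R^2|\Lambda|$.

For the second term, let $\chi_{xy}=\int_0^\beta G_{xy}\,d\tau$, a positive semidefinite matrix. Its spectral representation gives

$$\|Y\|^2_\nu\le\nu^2\sum_{xy}\psi_x\psi_y\chi_{xy}.$$

By (13), $|\chi_{xy}|\le2\beta\bar u^2_{xy}$. The terms with $|x-y|>L$ therefore contribute at most $CR^2\beta e^{-cL^\zeta}|\Lambda|\le C|\Lambda|$ to the expected sum. The remaining terms add up to at most $(2L+1)^d\sum_x\psi_x^2\chi_{xx}$.

Now $\chi_{xx}\le\beta$, and $\chi_{xx}=-\partial\langle n_x\rangle/\partial v_x$ implies $\mathbb E\chi_{xx}\le1/V$. Splitting at $\psi_x=R^2$,

$$\mathbb E\,\psi_x^2\chi_{xx}\le R^4/V+C\beta R^4e^{-R}\le CR^4 .$$

Altogether $\mathbb E\|X\|^2_\nu\le C\nu^2L^dR^4|\Lambda|$, which is (7). The exponent $A=(8d+5)/\zeta$ serves for both (6) and (7). ∎

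*Proof of Eqs. (8) and (9).* Let $I(\nu)=2\nu\bar\sigma(\nu)$ be the weight in $[-\nu,\nu]$. From (3),

$$\sigma_\eta\le C\sum_{k\ge0}\frac{I(2^k\eta)}{4^k\eta},\qquad \sigma_{\rm QMC}\le C\beta\sum_{k\ge1}e^{-k/4}I(kT).$$

Use (6) and (7) for arguments up to $\nu_0$, and $I\le2\pi$ beyond. In the first sum, each of the $O(\ln(1/\eta))$ terms with $2^k\eta\le\nu_0$ is at most $C\eta\ln^A(1/\eta)$, and the rest add up to at most $C\eta$. The second expression is at most $CT^2\ln^A(1/T)$. This completes the proof of Theorem 2. ∎

The bounds are uniform in $\Lambda$, so they pass to every infinite-volume weak limit of the measure (2). In such a limit the weight of $\delta(\omega)$, which is the charge stiffness, vanishes at $T=0$. At small positive $T$ it is at most $C\nu_M^2\ln^A(1/\nu_M)$. Eq. (9) shows that, where pairs are localized, the resistivity estimate of TSR cannot saturate on cooling. That estimate samples frequencies of order $T$. Eq. (8) reaches far lower frequencies, where the resistivity exceeds every power of $1/T$.

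These results have three limits. First, they are upper bounds, and the power of the logarithm is not optimized. Second, they stop at the rate $\nu_M$, so they do not control the strict limit $\eta\to0$ at fixed $T>0$. The model has no phonons, and many-body localization [19] may make its conductivity in that limit much smaller than Mott's. Third, our threshold $V_0$ is far above the critical disorder found in simulations. Theorem 2 applies wherever Eq. (5) holds, but we have not shown that this region extends to the transition, and we make no claim about the critical conductivity.

**References**

[1] N. Trivedi, R. T. Scalettar and M. Randeria, Phys. Rev. B **54**, R3756 (1996).

[2] R. T. Scalettar, N. Trivedi and C. Huscroft, Phys. Rev. B **59**, 4364 (1999); K. Bouadim, Y. L. Loh, M. Randeria and N. Trivedi, Nature Phys. **7**, 884 (2011).

[3] N. F. Mott, Philos. Mag. **19**, 835 (1969); **22**, 7 (1970).

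[4] D. A. Ivanov and M. V. Feigel'man, arXiv:1609.05304.

[5] A. Klein, O. Lenoble and P. Müller, Ann. Math. **166**, 549 (2007).

[6] A. Faggionato and P. Mathieu, Commun. Math. Phys. **281**, 263 (2008).

[7] J.-B. Bru and W. de Siqueira Pedra, arXiv:1703.02276.

[8] V. Mastropietro, arXiv:1604.08264; W. De Roeck, L. Giacomin, F. Huveneers and O. Prosniak, arXiv:2408.04338.

[9] T. Grover, arXiv:2612.19847.

[10] N. Minami, Commun. Math. Phys. **177**, 709 (1996).

[11] B. I. Shklovskii and A. L. Efros, Sov. Phys. JETP **54**, 218 (1981).

[12] C. Rayudu, T. Misawa, A. Zhao and J. Takahashi, arXiv:2609.23942.

[13] O. J. Heilmann and E. H. Lieb, Commun. Math. Phys. **25**, 190 (1972); E. H. Lieb and A. D. Sokal, *ibid.* **80**, 153 (1981). The bound $q\ge0$ is a Rayleigh inequality, as in P. Brändén, Adv. Math. **216**, 302 (2007). For averaged determinants, see A. Marcus, D. Spielman and N. Srivastava, Ann. Math. **182**, 327 (2015).

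[14] F. Wegner, Z. Phys. B **44**, 9 (1981).

[15] R. Blankenbecler, D. J. Scalapino and R. L. Sugar, Phys. Rev. D **24**, 2278 (1981).

[16] B. Simon, Commun. Math. Phys. **77**, 111 (1980); E. H. Lieb, *ibid.* **77**, 127 (1980).

[17] J. Fröhlich and T. Spencer, Commun. Math. Phys. **88**, 151 (1983); H. von Dreifus and A. Klein, *ibid.* **124**, 285 (1989). For quantum spins, see M. Campanino, A. Klein and J. F. Perez, *ibid.* **135**, 499 (1991).

[18] V. Ambegaokar, B. I. Halperin and J. S. Langer, Phys. Rev. B **4**, 2612 (1971).

[19] D. M. Basko, I. L. Aleiner and B. L. Altshuler, Ann. Phys. (N.Y.) **321**, 1126 (2006).
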